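\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\mathsf{T}}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\poly}{poly}

\title{Strongly Polynomial Frame Scaling with a Closed-Form Step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In frame scaling we are given $n$ vectors spanning $\R^d$, marginals $c \in \R^n_{++}$, and a precision $\eps$, and we must reweight the vectors so that their leverage scores are within $\eps$ of $c$. Dadush and Ramachandran (SODA 2024) solved this problem deterministically in strongly polynomial time, using $O(n^3 \log(n/\eps))$ iterations. Most of their proof concerns two subroutines: a search for the step-size, and a regularization procedure that keeps the weights bounded. We give a short, self-contained proof of their theorem that needs neither. Our step-size is one explicit formula in the coefficients of a determinant polynomial. Our weights stay bounded because we only raise columns whose scores are below target. The iteration bound and the model of computation are unchanged, while the cost per iteration and the bit complexity bound both improve.
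\end{abstract}

\section{Introduction}

This paper concerns the following way of normalizing a set of vectors.

\begin{definition}[Frame Scaling] \label{d:problem}
A \textbf{frame} is a matrix $U = (u_1,\dots,u_n) \in \R^{d \times n}$ of rank $d$. Let $c \in \R^n_{++}$ be marginals with $\sum_j c_j = d$, and let $0 < \eps \le 1$. A pair $L \in \R^{d\times d}$, $r \in \R^n$ is an \textbf{$\eps$-approximate scaling} if the vectors $v_j := L u_j r_j$ satisfy
\[ \Big\| \sum_{j=1}^n v_j v_j^{\Tr} - I_d \Big\|_F^2 + \sum_{j=1}^n \big( \|v_j\|_2^2 - c_j \big)^2 \le \eps^2 . \]
\end{definition}

The uniform case $c = \frac dn 1_n$ is the Forster transform. Its uses range from communication complexity \cite{Forster} and halfspace learning \cite{DTK} to the computation of centerpoints \cite{DD}. Scalings exist for every $\eps$ exactly when $\sum_{j \in T} c_j \le \rk(U_T)$ for all $T \subseteq [n]$ \cite{GGMS,Barthe}. A set violating this inequality is therefore called a \emph{certificate of infeasibility}. Our proof does not rely on this characterization.

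Convex optimization gives algorithms whose running time depends on the bit size or conditioning of $U$ \cite{HM,JLT}. Diakonikolas, Tzamos and Kane \cite{DTK} removed this dependence for uniform marginals, with a randomized algorithm that is polynomial in $1/\eps$. Dadush and Ramachandran \cite{DR} then obtained a deterministic algorithm for all marginals with $\log(1/\eps)$ convergence, building on the matrix scaling algorithm of Linial, Samorodnitsky and Wigderson \cite{LSW}.

As in \cite{DR}, we avoid square roots by representing a scaling through weights $z \in \R^n_{++}$, which stand for $r_j = \sqrt{z_j}$ and $L = (UZU^{\Tr})^{-1/2}$ with $Z := \diag(z)$. The first error term in Definition \ref{d:problem} then vanishes, and $\|v_j\|_2^2$ is the \emph{leverage score}
\[ \lev_j(z) := z_j \, u_j^{\Tr} (UZU^{\Tr})^{-1} u_j . \]
Our purpose is to give a simpler proof of the main result of \cite{DR}.

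\begin{theorem}[Main Theorem (Informal), {\cite[Theorem 1.3]{DR}}] \label{t:informal}
Given $(U,c,\eps)$, one can find, deterministically and in strongly polynomial time, either weights $z \in \R^n_{++}$ with $\|\lev(z) - c\|_2 \le \eps$ or a certificate of infeasibility. The algorithm performs $O(n^3 \log(n/\eps))$ iterations of $\poly(n,d)$ operations each.
\end{theorem}

The formal version is Theorem \ref{t:main}. Beyond textbook linear algebra, the only outside result in its proof is that Gaussian elimination is strongly polynomial.

\subsection{Techniques}

Each iteration sorts the \emph{deficits} $\max\{c_j - \lev_j(z),0\}$ and finds the largest gap between consecutive values, say $2\gamma$. It then multiplies the weights of the set $T$ above the gap by some $\alpha > 1$, which moves leverage into $T$. The squared norm of the deficits drops by $2\gamma^2$ provided that \emph{at least $\gamma$ moves in total} and \emph{at most $\gamma$ moves in each coordinate}.

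Our first observation is that a single formula meets both requirements. As a polynomial in $\alpha$, the determinant of the reweighted matrix $UZU^{\Tr}$ is proportional to $\E[\alpha^X]$, where $X$ is a sum of independent Bernoulli variables. The Bernoulli parameters are eigenvalues, which we cannot compute exactly. The distribution of $X$, however, can be read from the coefficients of the polynomial. We take
\[ \alpha = \frac{\E(m - X)_+}{\E(X - m)_+}, \qquad \text{where } m := \E X + \gamma . \]
Each of the two requirements then follows from a one-line inequality (Lemma \ref{l:step}).

Our second observation is that a column, once raised, stays below its target forever. A set consisting of the heaviest columns is therefore either a certificate of infeasibility, or has total leverage noticeably below its rank. In the second case its weights cannot be far above the others (Lemma \ref{l:jumps}). So the weights never need to be repaired, and rounding them down to integers is enough to control their bit size.

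\subsection{Relation to Previous Work}

The closest work is \cite{DR}, which contains the only proof of Theorem \ref{t:informal} known to us. We go through the components in turn.

\textbf{Potential Function and Update Direction}: Scaling up one side of the largest gap, and measuring progress by a squared norm, are ideas of \cite{LSW}. Their use for leverage scores and the $n^3$ analysis are due to \cite{DR}. We keep this outer loop and apply it to the deficits in place of the signed errors. Fact \ref{f:lev}, Proposition \ref{p:gap} and Lemma \ref{l:progress} are variants of statements in \cite{DR}, and we prove them in full.

\textbf{Update Step-Size}: In \cite{DR} the total leverage moved must lie in $[\gamma/5,\gamma]$. This leads to a root-finding problem, solved by the Newton--Dinkelbach method with a Bregman divergence analysis. The starting point needs a case distinction and an estimate for a sum of small eigenvalues, which comes from a local search for a large subdeterminant followed by a projection argument. Lemma \ref{l:step} replaces all of these steps. The diagonalization behind it also appears in \cite{DR}, and its reading in terms of Bernoulli variables is standard for determinantal measures \cite{HKPV}.

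\textbf{Controlling Bit Size}: Both \cite{DTK} and \cite{DR} regularize the scaling after every step. In \cite{DR} this means shrinking large ratios between weights, in the spirit of \cite{SV}, and the analysis goes through the condition measure $\bar\chi$. We have no such procedure. The idea of bounding ascending variables through an invariant on the raised coordinates is borrowed from market algorithms, in particular that of Duan and Mehlhorn \cite{DM}, where goods that are not sold out keep their initial price.

To our knowledge, the step-size formula and the determinant inequality of Lemma \ref{l:jumps} are new.

\subsection{Strongly Polynomial Time}

We use the same model as \cite{DR}, following \cite[Section 1.3]{GLS}. Arithmetic, comparisons, and rounding to an integer have unit cost. The number of operations must be $\poly(n,\log(1/\eps))$ on every real input, and on rational input all intermediate numbers must have size polynomial in the input size. We cite the following classical result.

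\begin{fact}[{\cite{Edmonds}, \cite[Section 1.4]{GLS}}] \label{f:gauss}
Gaussian elimination finds the determinant and inverse of a $d\times d$ matrix in $O(d^3)$ operations, and the ranks of all column prefixes of a $d \times n$ matrix in $O(nd^2)$ operations. On rational input it only produces numbers of polynomial size.
\end{fact}

\subsection{Notation}

For $T \subseteq [n]$, we write $\overline T$ for the complement and $U_T$ for the column submatrix. We abbreviate $c(T) := \sum_{j\in T} c_j$, and likewise for other vectors, and $\lev_T(z) := \sum_{j \in T}\lev_j(z)$. Let $M(z) := UZU^{\Tr}$ and $a_+ := \max\{a,0\}$. Inequalities, floors and positive parts of vectors are entry-wise.

\subsection{Organization}

Section \ref{s:algorithm} states the algorithm and analyzes one iteration. Section \ref{s:size} bounds the weights. Section \ref{s:final} completes the proof.

\section{The Algorithm and Its Analysis} \label{s:algorithm}

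We start with three basic properties of leverage scores.

\begin{fact} \label{f:lev}
Let $y,z \in \R^n_{++}$.
\begin{enumerate}
\item $\lev(z) \in [0,1]^n$, and its entries sum to $d$.
\item If $y \le z$ and $y_j = z_j$, then $\lev_j(z) \le \lev_j(y)$.
\item If $y \le z \le (1+\eta) y$, then $\|\lev(z) - \lev(y)\|_\infty \le \eta$.
\end{enumerate}
\end{fact}
\begin{proof}
The scores form the diagonal of $Z^{1/2}U^{\Tr}M(z)^{-1}UZ^{1/2}$, an orthogonal projection of rank $d$, which gives (1). If $y \le z$ then $M(z)^{-1} \preceq M(y)^{-1}$, which gives (2). In (3) we also have $M(y)^{-1} \preceq (1+\eta)M(z)^{-1}$. So each of $\lev_j(y), \lev_j(z)$ is at most $1+\eta$ times the other, and both lie in $[0,1]$.
\end{proof}

\begin{definition} \label{d:objects}
Let $z \in \R^n_{++}$ have distinct entries $t_0 < t_1 < \dots < t_\ell$.
\begin{enumerate}
\item The \textbf{deficit vector} of $z$ is $\df(z) := (c - \lev(z))_+$.
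\item The \textbf{level sets} of $z$ are $S_k := \{j : z_j \ge t_k\}$ for $1 \le k \le \ell$. The \textbf{jump} at $S_k$ is $\beta_k := t_k/t_{k-1}$.
\item Given $T \subseteq [n]$, let $z[\alpha]$ be $z$ with its entries in $T$ multiplied by $\alpha$. The \textbf{determinant polynomial} of $(z,T)$ is
\[ q(\alpha) := \frac{\det M(z[\alpha])}{\det M(z)} = \sum_{k=0}^d p_k \alpha^k . \]
\end{enumerate}
\end{definition}

Algorithm \ref{a:main} is the complete procedure.

\begin{algorithm}[ht]
\caption{$\operatorname{Scale}(U,c,\eps)$} \label{a:main}
\KwIn{Frame $U \in \R^{d\times n}$, marginals $c \in \R^n_{++}$ with $c([n]) = d$, precision $0<\eps\le 1$}
\KwOut{Weights $z$ with $\|\lev(z) - c\|_2 \le \eps$, or a set $S$ with $c(S) > \rk(U_S)$}
$N \gets \lceil 16 n^4/\eps \rceil$ and $z \gets N \cdot 1_n$\;
\While{$\|\lev(z) - c\|_2^2 > \eps^2$}{
Sort $\df(z)$, let $2\gamma$ be the largest gap between consecutive entries, and let $T$ be the set of indices above this gap\;
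If $c(S) > \rk(U_S)$ for $S = T$ or for a level set $S$ of $z$, output $S$ and stop\label{line:test}\;
Compute the coefficients $p_0,\dots,p_d$ of the determinant polynomial of $(z,T)$\;
$m \gets \lev_T(z) + \gamma$ and $\alpha \gets 1 + \gamma \big/ \sum_{k > m} (k-m)p_k$\;
$z_j \gets \lfloor \alpha z_j \rfloor$ for all $j \in T$\;
}
Output $z$\;
\end{algorithm}

\begin{theorem} \label{t:main}
Algorithm \ref{a:main} is strongly polynomial. After $O(n^3\log(n/\eps))$ iterations it returns either a certificate of infeasibility or weights $z$ with $\|\lev(z) - c\|_2 \le \eps$. Moreover:
\begin{enumerate}
\item An iteration uses $O(n \log n)$ comparisons, $O(n)$ operations on $d\times d$ matrices, and two eliminations on $d \times n$ matrices. This amounts to $O(nd^2 + d^4 + n\log n)$ scalar operations.
\item All iterates $z$ are integer vectors. Their entries have $O(db + n\log(n/\eps))$ bits if $U$ has $b$-bit integer entries, and $O(d^2b + n\log(n/\eps))$ bits if $U$ has $b$-bit rational entries.
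\end{enumerate}
\end{theorem}

For comparison, the formal statement in \cite{DR} allows $O(nd^2\log n)$ matrix operations per iteration and $O(n(db + \log(nd/\eps)))$ bits per weight. Since $d \le n$, our bounds imply these. We prove Theorem \ref{t:main} in Section \ref{s:final}. The first ingredient is that the chosen gap is large.

\begin{prop} \label{p:gap}
In every iteration, $T$ is a non-empty proper subset of $[n]$, every $j \in T$ has $c_j - \lev_j(z) \ge 2\gamma$, and
\[ \frac{8n^{7/2}}{N} \le \frac{\eps}{2\sqrt n} < \|\df(z)\|_2 \le 2n^{3/2}\gamma . \]
In particular, $\gamma \ge 2/N$.
\end{prop}
\begin{proof}
The first inequality is the choice of $N$. Let $x := \df(z)$. The entries of $c - \lev(z)$ sum to zero, so
\[ \eps < \|c - \lev(z)\|_1 = 2\|x\|_1 \le 2\sqrt n\,\|x\|_2 . \]
For the same reason, the smallest entry of $x$ is $0$. Hence $\gamma > 0$, all entries of $x$ are at most $2n\gamma$, and those above the gap are at least $2\gamma$.
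\end{proof}

\subsection{What the Update Must Achieve}

\begin{definition} \label{d:good}
Weights $z'$ are a \textbf{$\gamma$-step} for $(z,T)$ if there is $\delta \in [0,\gamma]^n$ with $\delta(T) \ge \gamma$ such that
\[ \lev_j(z') = \lev_j(z) + \delta_j \quad (j \in T), \qquad \lev_j(z') = \lev_j(z) - \delta_j \quad (j \notin T). \]
\end{definition}

\begin{lemma} \label{l:progress}
Let $(z,T,\gamma)$ come from an iteration of Algorithm \ref{a:main}. Every $\gamma$-step $z'$ satisfies
\[ \|\df(z')\|_2^2 \le \|\df(z)\|_2^2 - 2\gamma^2 . \]
\end{lemma}
\begin{proof}
Let $x := \df(z)$ and $x' := \df(z')$, and let $\nu \ge \gamma$ be the midpoint of the gap. On $T$ we have $x_j \ge \nu+\gamma$ and $x'_j = x_j - \delta_j$. Outside $T$ we have $x_j \le \nu - \gamma$ and $0 \le x'_j \le x_j + \delta_j$. Therefore
\begin{align*}
\|x'\|_2^2 - \|x\|_2^2 &\le \sum_{j \in T} \delta_j(\delta_j - 2x_j) + \sum_{j\notin T}\delta_j(\delta_j + 2x_j) \\
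&\le (-\gamma - 2\nu)\,\delta(T) + (-\gamma + 2\nu)\,\delta(\overline T) = -2\gamma\,\delta(T) \le -2\gamma^2 .
\end{align*}
Here the second step uses $\delta_j \le \gamma$, and the third uses $\delta(\overline T) = \delta(T)$, which holds because the scores always sum to $d$.
\end{proof}

\begin{remark}
The corresponding lemma in \cite{DR} assumes that the total $\delta(T)$ is at most $\gamma$. Bounding only the individual $\delta_j$ gives us the room to use an explicit step-size.
\end{remark}

\subsection{A Formula for the Update}

Fix any $z \in \R^n_{++}$ and $T \subseteq [n]$. The matrix $M(z)$ is positive definite, and $M_T := \sum_{j \in T} z_ju_ju_j^{\Tr}$ satisfies $0 \preceq M_T \preceq M(z)$. So there is an invertible $L$ with $LM(z)L^{\Tr} = I_d$ and $LM_TL^{\Tr} = \diag(\mu)$, where $\mu \in [0,1]^d$ has exactly $\rk(U_T)$ non-zero entries. With $V := LUZ^{1/2}$ this reads
\begin{equation} \label{eq:diag}
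V_TV_T^{\Tr} = \diag(\mu), \qquad V_{\overline T}V_{\overline T}^{\Tr} = I_d - \diag(\mu), \qquad L\,M(z[\alpha])\,L^{\Tr} = I_d + (\alpha-1)\diag(\mu).
\end{equation}
These objects are used only in the analysis. Let $X := \xi_1 + \dots + \xi_d$, where the $\xi_i \in \{0,1\}$ are independent with $\E\xi_i = \mu_i$. Taking determinants in the last identity of \eqref{eq:diag}, and traces in the first, gives
\begin{equation} \label{eq:coins}
q(\alpha) = \prod_{i=1}^d (1 - \mu_i + \alpha\mu_i) = \E[\alpha^X], \qquad \E X = \|V_T\|_F^2 = \lev_T(z).
\end{equation}
Thus $p_k = \Pr[X = k]$. The largest value that $X$ takes with positive probability is $\rk(U_T)$.

\begin{lemma} \label{l:step}
Let $\gamma > 0$ and suppose that $m := \lev_T(z) + \gamma < \rk(U_T)$. Then
\[ w := \E(X-m)_+ = \sum_{k>m}(k-m)p_k \]
is positive, and for $\alpha := 1 + \gamma/w$ the weights $z[\alpha]$ are a $\gamma$-step for $(z,T)$.
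\end{lemma}
\begin{proof}
We have $w>0$ because $X = \rk(U_T) > m$ with positive probability. Let $s := \alpha - 1 = \gamma/w$ and
\[ \Delta_i := \frac{\alpha\mu_i}{1+s\mu_i} - \mu_i = \frac{s\mu_i(1-\mu_i)}{1+s\mu_i} \ge 0 . \]
We prove the two required bounds for the $\Delta_i$, and then transfer them to the columns.

\emph{Each $\Delta_i$ is at most $\gamma$.} Since $\xi_i \in \{0,1\}$ and $m = \E X + \gamma$,
\[ w \ge \E[(X - m)\xi_i] = \operatorname{Cov}(X,\xi_i) - \gamma\mu_i = \mu_i(1-\mu_i) - \gamma\mu_i . \]
Multiplying by $s$ and using $sw = \gamma$ gives $\gamma(1+s\mu_i) \ge s\mu_i(1-\mu_i)$, as claimed.

\emph{The $\Delta_i$ sum to at least $\gamma$.} Note that $\E(m-X)_+ = w + \gamma = \alpha w$. As $X$ is an integer, it is at least $\lfloor m\rfloor + 1$ when $X > m$, and at most $\lfloor m \rfloor$ otherwise. Hence
\[ \E[(X-m)\alpha^X] \ge \alpha^{\lfloor m\rfloor+1}\,\E(X-m)_+ - \alpha^{\lfloor m\rfloor}\,\E(m-X)_+ = 0 . \]
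By \eqref{eq:coins}, this says that $m \le \alpha q'(\alpha)/q(\alpha) = \sum_i \alpha\mu_i/(1+s\mu_i) = \E X + \sum_i\Delta_i$, as claimed.

\emph{Transfer to the columns.} By \eqref{eq:diag}, $\lev_j(z[\alpha])$ equals $\sum_i V_{ij}^2/(1+s\mu_i)$ for $j \notin T$, and $\alpha$ times this sum for $j \in T$. Comparing with $\lev_j(z) = \sum_i V_{ij}^2$, the changes in Definition \ref{d:good} are
\[ \delta_j = \sum_{i : \mu_i > 0} \frac{V_{ij}^2}{\mu_i}\,\Delta_i \quad (j \in T), \qquad\quad \delta_j = \sum_{i : \mu_i < 1} \frac{V_{ij}^2}{1-\mu_i}\,\Delta_i \quad (j \notin T), \]
where the omitted terms have $V_{ij} = 0$. The non-zero rows of $V_T$, divided by $\sqrt{\mu_i}$, are orthonormal by \eqref{eq:diag}. So are the non-zero rows of $V_{\overline T}$, divided by $\sqrt{1-\mu_i}$. By Bessel's inequality, the coefficients of the $\Delta_i$ in each $\delta_j$ sum to at most $1$, and hence $0 \le \delta_j \le \gamma$. Finally, $\sum_{j\in T}V_{ij}^2 = \mu_i$ gives $\delta(T) = \sum_i \Delta_i \ge \gamma$.
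\end{proof}

\begin{corollary} \label{c:iteration}
All iterates are integer vectors with entries at least $N$. In an iteration that passes the test in line \ref{line:test}, $z[\alpha]$ is a $\gamma$-step. The next iterate $\hat z = \lfloor z[\alpha] \rfloor$ agrees with $z$ outside $T$ and satisfies
\[ \hat z \ge z, \qquad \|\lev(\hat z) - \lev(z[\alpha])\|_\infty \le 1/N . \]
\end{corollary}
\begin{proof}
Proposition \ref{p:gap} and the test give $\lev_T(z) + \gamma < c(T) \le \rk(U_T)$, so Lemma \ref{l:step} applies and $\alpha > 1$. By induction $z$ is integral with entries at least $N$. Hence $z \le \hat z \le z[\alpha] \le (1+1/N)\hat z$, and Fact \ref{f:lev}(3) applies.
\end{proof}

\section{Magnitude of the Scalings} \label{s:size}

We bound the iterates in terms of the following quantity, which the algorithm never computes.

\begin{definition}
Let $\kappa := \max_B \det(UU^{\Tr})/\det(U_B)^2$, where $B \subseteq [n]$ ranges over the column bases of $U$. Note that $\kappa \ge 1$, since $UU^{\Tr} \succeq U_BU_B^{\Tr}$.
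\end{definition}

\subsection{Bounding the Jumps}

A level set can have a large jump only if its total leverage is close to its rank. The next lemma shows this for all level sets at once.

\begin{lemma} \label{l:jumps}
Let $z \in \R^n_{++}$ have level sets $S_k$ and jumps $\beta_k$, and let $\sigma_k := \rk(U_{S_k}) - \lev_{S_k}(z)$. Then $\sigma_k \ge 0$ and
\[ \prod_{k=1}^{\ell}\big(1 + (\beta_k - 1)\sigma_k\big) \le \kappa . \]
\end{lemma}
\begin{proof}
The bound $\sigma_k \ge 0$ follows from \eqref{eq:coins}. Write $r_k := \rk(U_{S_k})$, and let $y^{(k)}$ have entries $\min\{z_j,t_k\}$, so that $y^{(0)} = t_0 1_n$ and $y^{(\ell)} = z$. We have $y^{(k)} \le z$ with equality outside $S_k$, so Fact \ref{f:lev}(1) and (2) give $\lev_{S_k}(y^{(k)}) \le \lev_{S_k}(z)$.

The vector $y^{(k-1)}$ is $y^{(k)}$ with its entries in $S_k$ multiplied by $1/\beta_k$. Let $X$ be the random variable of \eqref{eq:coins} for the pair $(y^{(k)},S_k)$. Then
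\[ \beta_k^{r_k}\,\frac{\det M(y^{(k-1)})}{\det M(y^{(k)})} = \E\big[\beta_k^{\,r_k - X}\big] \ge 1 + (\beta_k-1)\,\E[r_k - X] \ge 1 + (\beta_k - 1)\sigma_k , \]
where the middle step is Bernoulli's inequality for the non-negative integer $r_k - X$. Multiplying over $k$, the product in the lemma is at most
\[ \frac{\det(UU^{\Tr})\; t_0^d\prod_k\beta_k^{r_k}}{\det M(z)} . \]
Now choose a basis $B$ greedily, scanning the columns in order of decreasing weight. Then $|B \cap S_k| = r_k$ for every $k$, and so
\[ \det M(z) \ge \det\Big(\sum_{j\in B} z_ju_ju_j^{\Tr}\Big) = \det(U_B)^2\prod_{j\in B}z_j = \det(U_B)^2\; t_0^d\prod_k \beta_k^{r_k} . \]
The last two displays give the lemma.
\end{proof}

\subsection{Bounding the Iterates}

To apply Lemma \ref{l:jumps}, we show that raised columns stay below their targets.

\begin{lemma} \label{l:invariant}
Every iterate $z$ has $c_j - \lev_j(z) \ge 1/N$ for all $j$ with $z_j > N$. In particular, $\min_j z_j = N$.
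\end{lemma}
\begin{proof}
The first claim is vacuous at the start. Consider a step from $z$ to $\hat z$. For $j \in T$, Proposition \ref{p:gap} and Corollary \ref{c:iteration} give $c_j - \lev_j(\hat z) \ge 2\gamma - \gamma - 1/N \ge 1/N$. For $j \notin T$, the weight is unchanged and the score does not increase, by Fact \ref{f:lev}(2). The second claim follows because the entries of $c - \lev(z)$ sum to zero.
\end{proof}

\begin{prop} \label{p:size}
All entries of all iterates are at most $2\kappa^3N^{2n}$.
\end{prop}
\begin{proof}
Call a level set $S_k$ of an iterate \emph{valid} if $c(S_k) \le \rk(U_{S_k})$. All weights in a level set exceed $N$, so a valid one has $\sigma_k \ge 1/N$ by Lemma \ref{l:invariant}. Its factor in Lemma \ref{l:jumps} is then at least $\beta_k/N$, and every factor is at least $1$. This has two consequences for any iterate.
\begin{enumerate}
\item[(a)] The jump at a valid level set is at most $N\kappa$.
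\item[(b)] If all level sets are valid, the largest weight is $N\prod_k\beta_k \le N^{\ell+1}\kappa \le N^n\kappa =: K$.
\end{enumerate}

Each iterate $\hat z$ after the first comes from an iterate $z$ that passed the test in line \ref{line:test}, so $z \le K \cdot 1_n$ by (b). Let $a := \min_{j\in T}\hat z_j$. If $a > K$, then $T$ is a level set of $\hat z$ with jump at least $a/K$, and it is valid because $T$ passed the test. So $a \le N\kappa K$ by (a), and this bound is trivial if $a \le K$. Since $\alpha N \le a+1 \le 2a$, we get $\alpha \le 2\kappa K$. All entries of $\hat z$ are therefore at most $\alpha K \le 2\kappa K^2$.
\end{proof}

\begin{remark}
The bounds of \cite{DR} are phrased in terms of $\bar\chi := \max_T\|((UU^{\Tr})^{-1/2}U_T)^+\|_{\rm op}$. Bounding a determinant by the $d$-th power of the operator norm gives $\kappa \le \bar\chi^{2d}$. Our iterates thus satisfy $\log(z_{\max}/z_{\min}) = O(d\log\bar\chi + n\log(n/\eps))$, whereas regularization in \cite{DR} guarantees $O(n\log\bar\chi + n\log(n/\eps))$.
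\end{remark}

\section{Putting the Pieces Together} \label{s:final}

\begin{proof}[Proof of Theorem \ref{t:main}]
Both kinds of output are correct, as the algorithm checks them before stopping.

\emph{Number of iterations.} Consider a step from $z$ to $\hat z$. Corollary \ref{c:iteration}, Lemma \ref{l:progress} and Proposition \ref{p:gap} give $\|\df(z[\alpha])\|_2^2 \le (1 - \frac{1}{2n^3})\|\df(z)\|_2^2$. Rounding changes each deficit by at most $1/N$, so
\[ \|\df(\hat z)\|_2 \le \Big(1 - \frac{1}{4n^3}\Big)\|\df(z)\|_2 + \frac{\sqrt n}{N} \le \Big(1 - \frac{1}{8n^3}\Big)\|\df(z)\|_2 , \]
where the last step uses $\|\df(z)\|_2 \ge 8n^{7/2}/N$ from Proposition \ref{p:gap}. This norm starts at no more than $\|c\|_1 = d$, and it exceeds $\eps/(2\sqrt n)$ whenever an iteration begins. So there are at most $1 + 8n^3\ln(2d\sqrt n/\eps) = O(n^3\log(n/\eps))$ iterations.

\emph{Cost of an iteration.} Forming $M(z)$, $M_T$, $M(z)^{-1}$ and the scores takes $O(nd^2)$ operations, or $O(n)$ operations on $d\times d$ matrices. We sort both $\df(z)$ and $z$. One elimination gives $\rk(U_T)$. A second gives the ranks of all level sets, which are prefixes when the columns are ordered by decreasing weight. We evaluate $q(0),\dots,q(d)$ using $O(d)$ determinants, at a cost of $O(d^4)$ operations. Then $p_0 = q(0)$, and $p_1,\dots,p_d$ solve a $d\times d$ Vandermonde system. The remaining work, including the rounding, is $O(n)$.

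\emph{Bit complexity.} By Proposition \ref{p:size}, the weights are integers with $O(\log\kappa + n\log N)$ bits. Suppose the entries of $U$ have numerators and denominators of absolute value at most $2^b$. Hadamard's inequality gives $\det(UU^{\Tr}) \le (n4^b)^d$. For a basis $B$ we have $|\det U_B| \ge 1$ if $U$ is integral, and $|\det U_B| \ge 2^{-d^2b}$ in general, by clearing denominators. So $\log\kappa$ is $O(db + d\log n)$ in the first case and $O(d^2b + d\log n)$ in the second, which gives the stated bounds.

Only $z$ and $N$ are carried from one iteration to the next. Every other number is obtained from $(U,c,\eps,z)$ by a constant number of rounds of sums, products, quotients and eliminations. On rational input it therefore has polynomial size, by Fact \ref{f:gauss}. Hence the algorithm is strongly polynomial.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barthe} F. Barthe. On a reverse form of the Brascamp--Lieb inequality. \emph{Inventiones Mathematicae} 134, 1998.

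\bibitem{DR} D. Dadush and A. Ramachandran. Strongly polynomial frame scaling to high precision. \emph{SODA}, 2024. arXiv:2402.04799.

\bibitem{DTK} I. Diakonikolas, C. Tzamos and D. M. Kane. A strongly polynomial algorithm for approximate Forster transforms and its application to halfspace learning. \emph{STOC}, 2023.

\bibitem{DM} R. Duan and K. Mehlhorn. A combinatorial polynomial algorithm for the linear Arrow--Debreu market. \emph{ICALP}, 2013. arXiv:1212.0979.

\bibitem{DD} K. Dutta and S. Dutta. Centerpoints, Tverberg partitions and colorful choices via Forster decomposition. arXiv:2612.19446, 2026.

\bibitem{Edmonds} J. Edmonds. Systems of distinct representatives and linear algebra. \emph{Journal of Research of the National Bureau of Standards} 71B, 1967.

\bibitem{Forster} J. Forster. A linear lower bound on the unbounded error probabilistic communication complexity. \emph{Journal of Computer and System Sciences} 65, 2002.

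\bibitem{GGMS} I. M. Gelfand, R. M. Goresky, R. D. MacPherson and V. V. Serganova. Combinatorial geometries, convex polyhedra, and Schubert cells. \emph{Advances in Mathematics} 63, 1987.

\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{HM} M. Hardt and A. Moitra. Algorithms and hardness for robust subspace recovery. \emph{COLT}, 2013.

\bibitem{HKPV} J. B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag. Determinantal processes and independence. \emph{Probability Surveys} 3, 2006.

\bibitem{JLT} A. Jambulapati, J. Li and K. Tian. Radial isotropic position via an implicit Newton's method. arXiv:2504.05687, 2025.

\bibitem{LSW} N. Linial, A. Samorodnitsky and A. Wigderson. A deterministic strongly polynomial algorithm for matrix scaling and approximate permanents. \emph{Combinatorica} 20, 2000.

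\bibitem{SV} D. Straszak and N. K. Vishnoi. Maximum entropy distributions: bit complexity and stability. \emph{COLT}, 2019. arXiv:1711.02036.

\end{thebibliography}

\end{document}
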